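\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hbf}{\mathbf H}
\newcommand{\Wbf}{\mathbf W}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dee}{\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\nW}[1]{\|#1\|_{\Wbf}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\brak}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{system}{System}
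\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of uniform-in-diffusivity exponential mixing\\
by stochastic Navier-Stokes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bedrossian, Blumenthal and Punshon-Smith proved that a passive scalar advected by the 2D
Navier-Stokes or 3D hyperviscous Navier-Stokes equations, with non-degenerate white-in-time
forcing, almost surely mixes exponentially fast, uniformly in the diffusivity. We give a short
proof of this theorem which assumes no earlier result on Lagrangian chaos or scalar mixing. It
does not use Malliavin calculus, the strong Feller property, Harris's theorem, the two-point
process or pseudodifferential calculus. A Girsanov shift and Ledrappier's invariance principle
show that wave vectors grow on average. The chain rule and interpolation convert this growth
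into a contraction of a negative Sobolev norm at high frequencies, and shear flows account for
the low frequencies. The resulting finite-time contraction survives a small diffusivity.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

A dye or a temperature fluctuation carried by an incompressible fluid is stretched into thin
filaments, which molecular diffusion then removes. On $\T^d=\R^d/2\pi\Z^d$, $d=2,3$, this is
described by
\begin{equation}\label{eq:AD}
\partial_t g_t+u_t\cdot\nabla g_t=\kappa\Delta g_t,\qquad g_0=g,
\end{equation}
where $g$ has mean zero and $\kappa\ge0$ is small. Filamentation is measured by the decay of
negative Sobolev norms of $g_t$. When $u_t$ solves the stochastic Navier-Stokes equations,
Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS21} showed that this decay is almost surely
exponential, with estimates that do not depend on $\kappa$. The purpose of this paper is to
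give a simpler proof of their theorem.

The original proof extends over three papers. Positivity of the Lagrangian Lyapunov exponent is
obtained in \cite{BBPS22a} from Malliavin calculus and a classification of continuous invariant
families of projective measures. Mixing at $\kappa=0$ is deduced in \cite{BBPS22b} from Harris's
theorem for the two-point process, with a Lyapunov function built from the spectral theory of a
twisted semigroup. In \cite{BBPS21} these constructions are made uniform in $\kappa$. The
two-point method, which goes back to \cite{DKK}, has since been adapted to degenerate forcing at
$\kappa=0$ \cite{CR} and to flows such as Pierrehumbert's at $\kappa>0$ \cite{CIS}.

The work closest to ours studies the decay in expectation of a single norm $H^{-\delta}$.
Bedrossian, Flynn and Punshon-Smith \cite{BFPS} prove such decay at $\kappa=0$ by
pseudodifferential methods, taking the twisted spectral gap and two-point geometric ergodicity
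as hypotheses. For i.i.d.\ smooth maps, DeWitt and Dolgopyat \cite{DD} show, also by symbol
calculus, that average expansion of covectors gives an essential spectral gap, so that
qualitative information suffices at low frequencies. Recently, Agresti, Cooperman and Flynn
\cite{ACF} proved that decay of this kind is stable under perturbations, including the addition
of diffusion. Their result is the simplest passage from $\kappa=0$ to $\kappa>0$ that we know,
and Section \ref{sec:diff} is a special case of it, proved here in a few lines. For
Navier-Stokes, however, its hypothesis is supplied by \cite{BFPS}, and hence by the machinery of
\cite{BBPS22a,BBPS22b} or \cite{CR}.

Our contribution is to replace that chain of results by three short arguments, given in Sections
\ref{sec:chaos}, \ref{sec:high} and \ref{sec:low}. Apart from textbook probability, ergodic
theory and interpolation, we quote only the classical well-posedness theory of the fluid
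equation (Proposition \ref{prop:WP}) and Ledrappier's theorem on products of matrices (Theorem
\ref{thm:Led}).

\subsection{Stochastic Navier-Stokes}

The setting is that of \cite{BBPS21}. Let $\Hbf^r$ be the space of mean-zero, divergence-free
vector fields in $H^r(\T^d;\R^d)$. Let $W_t$ be a cylindrical Wiener process on $\Hbf^0$,
realized on its canonical space $(\Omega,\mathscr F,(\mathscr F_t),\P)$, and let $Q$ be a
positive operator on $\Hbf^0$ which is diagonal in the real Fourier basis.

\begin{assumption}\label{a:Q}
For some $\alpha>\frac{5d}2$, the norms $\norm{Qu}_{L^2}$ and
$\norm{(-\Delta)^{-\alpha/2}u}_{L^2}$ are equivalent.
\end{assumption}

Fix $\sigma\in(\alpha-2(d-1),\alpha-\frac d2)$ and put $\Hbf=\Hbf^\sigma$. Since
$\sigma>\frac d2+2$, we have $\Hbf\subset C^2$. Writing $B(u,v)$ for the Leray projection of
$u\cdot\nabla v$, the velocity solves
\begin{equation}\label{eq:NS}
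\partial_tu_t+Au_t+B(u_t,u_t)=Q\dot W_t,\qquad u_0=u\in\Hbf,
\end{equation}
in one of the following two cases.

\begin{system}[2D Navier-Stokes]\label{sys:2}
$d=2$ and $A=-\nu\Delta$, with $\nu>0$.
\end{system}
\begin{system}[3D hyperviscous Navier-Stokes]\label{sys:3}
$d=3$ and $A=-\nu'\Delta+\nu\Delta^2$, with $\nu>0$, $\nu'\ge0$.
\end{system}

We set $\Wbf=\Hbf^1$ if $d=2$ and $\Wbf=\Hbf^0$ if $d=3$. Thus $\nW u^2$ is the enstrophy or
the energy, and $\brak{B(u,u),u}_{\Wbf}=0$.

\subsection{Main results}

\begin{theorem}[Uniform mixing]\label{thm:main}
For each of Systems \ref{sys:2}--\ref{sys:3} there are deterministic constants
$\kappa_0\in(0,1]$ and $c,C>0$ with the following property. Let $s>0$, $p\ge1$ and
$\gamma=c\min\{s,1/p\}$. For all $\kappa\in[0,\kappa_0]$ and $u\in\Hbf$ there is a random
constant $D_\kappa(\omega,u)\ge1$, depending also on $s$ and $p$, such that almost surely
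\[
\norm{g_t}_{H^{-s}}\le D_\kappa(\omega,u)\,e^{-\gamma t}\norm g_{H^s}
\qquad\text{for all $t\ge0$ and all mean-zero $g\in H^s$,}
\]
and
\begin{equation}\label{eq:Dmom}
\E D_\kappa^p(\cdot,u)\le C(1+\nW u).
\end{equation}
\end{theorem}

This contains the main theorem of \cite{BBPS21}, where the right side of \eqref{eq:Dmom} is
$C_{\eta,p}(1+\norm u_{\Hbf})^{p\beta}\exp(\eta\nW u^2)$ for a fixed $\beta\ge2$ and every
$\eta>0$. As in that paper, dissipation on the time scale $|\log\kappa|$ follows.

\begin{corollary}[Enhanced dissipation]\label{cor:ED}
For each $p\ge1$ there is $\gamma'>0$ such that for all $\kappa\in(0,\kappa_0]$ and
$u\in\Hbf$, almost surely
\[
\norm{g_t}_{L^2}\le D'_\kappa(\omega,u)\,\kappa^{-1}e^{-\gamma't}\norm g_{L^2}
\qquad\text{for all $t\ge0$ and all mean-zero $g\in L^2$,}
\]
where $\E D_\kappa'(\cdot,u)^p\le C_{p,\eta}\exp(\eta\nW u^2)$ for every $\eta>0$.
\end{corollary}

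\begin{remark}
Section \ref{sec:chaos} uses the full non-degeneracy in Assumption \ref{a:Q}. We do not treat
the degenerate forcing of \cite{CR} or the finite-dimensional models discussed in
\cite{BBPS21}.
\end{remark}

\section{Outline}\label{sec:outline}

Let $S^\kappa_{r,t}$ be the solution operator of \eqref{eq:AD} from time $r$ to time $t$. It
preserves means and does not increase the $L^2$ norm. Let $\phi^t$ be the flow of $(u_t)$. We
omit the indices $r$ and $\kappa$ when they are zero, and abbreviate
$\norm\cdot_{-\delta}=\norm\cdot_{H^{-\delta}}$. All estimates on the flow are expressed through
\[
\Lambda_t=\int_0^t\big(\norm{\nabla u_r}_{L^\infty}+[\nabla u_r]_{C^{1/4}}\big)\,\dee r,
\]
which has exponential moments of every order by Lemma \ref{lem:mom}. That lemma also defines the
constants $\eta_*>0$ and $\theta\in(0,1)$ used below.

\subsection{Uniform mixing by contraction of a negative norm}

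Most of the paper is devoted to the following estimate.

\begin{theorem}\label{thm:neg}
There are $0<\delta\le\frac12\min\{1,\eta_*\}$, $\kappa_0\in(0,1]$ and $\gamma_0,C>0$ such that,
with
\[
V(u)=\exp(\delta\nW u^2),
\]
we have for all $\kappa\in[0,\kappa_0]$, $u\in\Hbf$, mean-zero $g\in L^2$ and integers $n\ge0$
\[
\E_u\big[V(u_n)\norm{S_n^\kappa g}_{-\delta}^2\big]\le Ce^{-2\gamma_0n}V(u)\norm g_{-\delta}^2 .
\]
\end{theorem}

Theorem \ref{thm:main} follows by summing over Fourier modes, as in \cite{DKK,BBPS22b}. The
polynomial dependence on $u$ comes from first letting the velocity relax, as in \cite{CR}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:neg}}]
Decrease $\gamma_0$ so that $e^{2\gamma_0}\le1/\theta$. With operator norms taken on mean-zero
functions, put
\[
Z_n=\sup_{n\le t\le n+1}\norm{S^\kappa_t}_{H^2\to H^{-\delta}}\le1 .
\]
Let $(f_k)_{k\ne0}$ be the real orthonormal Fourier basis. By \eqref{eq:lip} below and
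Cauchy--Schwarz,
\[
Z_n^2\le e^{2(\Lambda_{n+1}-\Lambda_n)}\sum_{k\ne0}|k|^{-4}\norm{S_n^\kappa f_k}_{-\delta}^2 ,
\]
and $\sum|k|^{-4}<\infty$ as $d\le3$. By \eqref{eq:mom1}, the conditional expectation of the
exponential factor given $\mathscr F_n$ is at most $CV(u_n)$. Let $j\ge0$ be the least integer
with $\theta^j\nW u^2\le1$. Then $e^{2\gamma_0j}\le C(1+\nW u^2)$, and $\E_uV(u_j)\le C$ by
\eqref{eq:mom2}. For $n\ge j$ we apply Theorem \ref{thm:neg} from time $j$, using
$\norm{S^\kappa_jf_k}_{-\delta}\le1$, and obtain
\[
\E_uZ_n^2\le Ce^{-2\gamma_0(n-j)}\le C(1+\nW u^2)e^{-2\gamma_0n}.
\]
For $n<j$ the same bound holds because $Z_n\le1$. Therefore
\[
Z:=\sup_{t\ge0}e^{\gamma_0t/2}\norm{S_t^\kappa}_{H^2\to H^{-\delta}}\ge1
\quad\text{satisfies}\quad
\E_uZ^2\le\sum_ne^{\gamma_0(n+1)}\E_uZ_n^2\le C(1+\nW u^2).
\]
Let $a=\frac12\min\{s,1/p\}$. Interpolation with $\norm{S_t^\kappa}_{L^2\to L^2}\le1$ gives
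\[
\norm{S_t^\kappa}_{H^s\to H^{-s}}\le\norm{S_t^\kappa}_{H^{2a}\to H^{-a\delta}}
\le Z^ae^{-a\gamma_0t/2}.
\]
Take $D_\kappa=Z^a$ and $c=\gamma_0/4$. Since $D_\kappa^p\le Z$, we get \eqref{eq:Dmom}.
\end{proof}

\subsection{Proof outline of Theorem \ref{thm:neg}}

A rapid oscillation near $x$ with wave vector $\xi$ is transported to one with wave vector
$J_t\xi$, where
\[
J_t=(D_x\phi^t)^{-\top}\in\SL_d(\R).
\]
The first step is to show that wave vectors grow on average.

\begin{proposition}[Expansion of wave vectors]\label{prop:expand}
For every $c>0$,
\[
\lim_{n\to\infty}\ \inf_{u\in\Hbf,\ x\in\T^d,\ |\xi|=1}
\Big(\E_u\log|J_n\xi|+c\nW u^2\Big)=+\infty .
\]
\end{proposition}

The obstruction to expansion is a measurable family of subspaces, or of projective measures,
indexed by $(u,x)$ and preserved by $J_1$. In Section \ref{sec:chaos} we perturb the noise so
that $u_1$ and $\phi^1(x)$ are \emph{exactly} unchanged while $J_1$ is sheared. This excludes
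such a family without any need to prove that it is continuous, which is where
\cite{BBPS22a,CR} use Malliavin calculus.

The second step passes from wave vectors to scalars. Let $\Pi_N$ be the projection onto the
Fourier modes $|k|\le N$.

\begin{proposition}[Contraction at high frequencies]\label{prop:high}
There are $0<\delta\le\frac12\min\{1,\eta_*\}$, $\rho\in(0,1)$ and integers $T,N\ge1$ such that
for all $u\in\Hbf$ and all $g\in L^2$ with $\Pi_Ng=0$,
\[
\E_u\big[V(u_T)\norm{S_Tg}_{-\delta}^2\big]\le\rho^2\,V(u)\norm g_{-\delta}^2 .
\]
\end{proposition}

This is proved in Section \ref{sec:high}, and it fixes $\delta$. Together with conservation of
the $L^2$ norm, it implies that the state $g=0$ is stable in $H^{-\delta}$, in mean square.
Shear flows bring every scalar close to that state, so it is also attracting. In Section
\ref{sec:low} this yields a strict contraction at some finite time for all mean-zero data. Only
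then is diffusion introduced, in Section \ref{sec:diff}.

\subsection{Notation}

Lebesgue measure on $\T^d$ is normalized to have mass one. We put $\brak k=\max\{1,|k|\}$ and
$\norm f_{H^r}^2=\sum_k\brak k^{2r}|\hat f(k)|^2$, which is the homogeneous norm when $f$ has
mean zero. Matrices carry the operator norm $|\cdot|$, the standard basis of $\R^d$ is $(e_i)$,
and $P^{d-1}$ is real projective space. By \emph{interpolation} we mean that an operator of norm
at most $M_j$ from $\ell^2(v_j)$ to $\ell^2(w_j)$, $j=0,1$, has norm at most $M_0^{1-a}M_1^a$
from $\ell^2(v_0^{1-a}v_1^a)$ to $\ell^2(w_0^{1-a}w_1^a)$ for $a\in[0,1]$
\cite[Chapter 5]{BL}. We write $\E_u$ for expectation when $u_0=u$, and $\vartheta$ for the
time-one Wiener shift. Constants $C$ may depend on the parameters of \eqref{eq:NS} and on
quantities already fixed, but not on $\omega$, $\kappa$, $u$ or $g$.

\section{Preliminaries}\label{sec:prelim}

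\subsection{Well-posedness and the super-Lyapunov property}

The stochastic convolution $\Gamma_t=\int_0^te^{-(t-r)A}Q\,\dee W_r$ is a Gaussian process with
continuous paths in $\Hbf^{\sigma'}$ for every $\sigma'<\alpha-\frac d2$. Equation \eqref{eq:NS}
is understood as
\begin{equation}\label{eq:mild}
u_t=e^{-tA}u-\int_0^te^{-(t-r)A}B(u_r,u_r)\,\dee r+\Gamma_t .
\end{equation}
We use the following classical consequences of the energy estimate and parabolic smoothing. See
\cite{KS,DPZ} for $d=2$; the hyperviscous equation is also subcritical and is handled in the
same way.

\begin{proposition}\label{prop:WP}\
\begin{itemize}
\item[(a)] For $u\in\Hbf$ and any path $\Gamma\in C([0,t];\Hbf)$ with $\Gamma_0=0$, equation
\eqref{eq:mild} has a unique solution in $C([0,t];\Hbf)$, and it depends continuously on
$(u,\Gamma)$. When $\Gamma$ is the stochastic convolution, $(u_t)$ is an adapted Markov process
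whose paths lie almost surely in $L^2_{\rm loc}([0,\infty);\Hbf^{\sigma+1})$.
\item[(b)] For $\sigma<\sigma'<\alpha-\frac d2$, the norm $\norm{u_1}_{H^{\sigma'}}$ is bounded
in terms of upper bounds for $\nW u$ and $\sup_{t\le1}\norm{\Gamma_t}_{H^{\sigma'}}$.
\end{itemize}
\end{proposition}

By (b), the laws of $u_1$ with $\nW u\le R$ are tight in $\Hbf$ for each $R$. If $\Gamma=0$,
then $\nW{u_t}\to0$ by the energy estimate, and (b) upgrades this to $u_t\to0$ in $\Hbf$.

Estimates of the next kind are standard (see \cite{BBPS22b,CR}). We include the proof.

\begin{lemma}\label{lem:mom}
There are $\eta_*>0$ and $\theta\in(0,1)$ such that for all $a\in(0,\eta_*]$, $K\ge0$ and
integers $n\ge1$,
\begin{align}
\E_u\exp\big(K\Lambda_n+a\nW{u_n}^2\big)&\le C_{K,a,n}\exp\big(\theta a\nW u^2\big),
\label{eq:mom1}\\
\E_u\exp\big(a\nW{u_n}^2\big)&\le C\exp\big(\theta^na\nW u^2\big).\label{eq:mom2}
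\end{align}
In particular, by Jensen's inequality, for every $\eps>0$,
\begin{equation}\label{eq:mom3}
\E_u\nW{u_n}^2\le\theta^n\nW u^2+C,\qquad \E_u\Lambda_1\le\eps\nW u^2+C_\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $I=\int_0^1\norm{u_t}_{H^2}^2\dee t$. For both systems,
$\brak{Au,u}_{\Wbf}\ge\nu\norm u_{H^2}^2\ge\nu\nW u^2$. It\^o's formula for
$e^{\nu t}\nW{u_t}^2$ therefore gives $e^\nu\nW{u_1}^2+\nu I\le\nW u^2+C+M_1$, where $M$ is a
continuous local martingale with $M_0=0$ and $\brak M_1\le CI$. Since
$\E\exp(\eta_0M_1-\frac12\eta_0^2\brak M_1)\le1$, for small $\eta_0>0$ we get
\begin{equation}\label{eq:energy}
\E_u\exp\big(\eta_0e^\nu\nW{u_1}^2+\tfrac12\eta_0\nu I\big)\le C\exp\big(\eta_0\nW u^2\big).
\end{equation}
The function $t\mapsto\norm{e^{-tA}}_{\Wbf\to H^{2.9}}$ is integrable on $(0,1)$, and
$\nW{B(u,u)}\le C\norm u_{H^2}^2$ because $H^2$ is an algebra. So \eqref{eq:mild} gives
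$\int_0^1\norm{u_t}_{H^{2.9}}\dee t\le C(\nW u+I+\Gamma^*)$, where
$\Gamma^*=\sup_{t\le1}\norm{\Gamma_t}_{\Hbf}$. The embedding $H^{2.9}\subset C^{1,1/4}$ is
compact, so $\norm v_{C^{1,1/4}}\le\eps\norm v_{H^{2.9}}+C_\eps\norm v_{H^2}$. It follows that
for every $\eps>0$,
\[
\Lambda_1\le\eps\big(\nW u^2+I+(\Gamma^*)^2\big)+C_\eps .
\]
Take $\eps$ small depending on $K$. Cauchy--Schwarz, \eqref{eq:energy} and Fernique's theorem
give \eqref{eq:mom1} for $n=1$, with $a=\eta_*:=\frac12\eta_0e^\nu$ and $\theta=e^{-\nu/2}$.
Since $K$ is arbitrary, Jensen's inequality extends this to all $a\le\eta_*$, with constant
$C^{a/\eta_*}$ when $K=0$. Iterating by the Markov property gives \eqref{eq:mom1}, and also
\eqref{eq:mom2} because $\prod_jC^{\theta^j}<\infty$.
\end{proof}

\subsection{Jacobian estimates}

Let $\widetilde W$ be an independent Brownian motion in $\R^d$, with expectation
$\widetilde\E$, and define
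\[
\phi_\kappa^t(x)=x+\int_0^tu_r(\phi^r_\kappa(x))\,\dee r+\sqrt{2\kappa}\,\widetilde W_t .
\]
These maps are volume-preserving diffeomorphisms with
$|(D_x\phi^t_\kappa)^{\pm1}|\le e^{\Lambda_t}$, and
$S_t^\kappa g=\widetilde\E\,g\circ(\phi_\kappa^t)^{-1}$.

Let $\psi$ be any volume-preserving $C^1$ diffeomorphism of $\T^d$. The map $f\mapsto f\circ\psi$
is an isometry of $L^2$, and its norm on $H^1$ is at most $\norm{D\psi}_{L^\infty}$, a number
which is at least $1$. By interpolation and duality, for $0\le\delta\le1$,
\begin{equation}\label{eq:lip}
\norm{g\circ\psi^{-1}}_{-\delta}\le\norm{D\psi}_{L^\infty}^\delta\norm g_{-\delta},
\qquad\text{and hence}\qquad
\norm{S^\kappa_{r,t}g}_{-\delta}\le e^{\delta(\Lambda_t-\Lambda_r)}\norm g_{-\delta}.
\end{equation}

\begin{lemma}\label{lem:dist}
For $x,y\in\T^d$ and $\kappa\ge0$, with
$\ell=\operatorname{dist}(x,y)+\sqrt{2\kappa}\sup_{r\le t}|\widetilde W_r|$,
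\[
\big|D_y\phi_\kappa^t\,(D_x\phi^t)^{-1}\big|\le1+e^{4\Lambda_t}\ell^{1/4}.
\]
\end{lemma}

\begin{proof}
By Gr\"onwall's lemma, $y_r=\phi^r_\kappa(y)$ and $x_r=\phi^r(x)$ stay within distance
$e^{\Lambda_t}\ell$ for $r\le t$. The difference $G_r=D_y\phi^r_\kappa-D_x\phi^r$ solves
$\dot G_r=\nabla u_r(y_r)G_r+(\nabla u_r(y_r)-\nabla u_r(x_r))D_x\phi^r$ with $G_0=0$. Hence
$|G_t|\le\Lambda_te^{\Lambda_t}(e^{\Lambda_t}\ell)^{1/4}$. Now multiply by $(D_x\phi^t)^{-1}$.
\end{proof}

\subsection{From stationary measures to uniform time averages}

The following form of the Krylov--Bogoliubov argument (compare \cite{FK}) will be used twice.
Let $X$ be a compact metric space, let $\Psi:C([0,1];\Hbf)\times X\to X$ be continuous, and set
$z_{n+1}=\Psi(u_{n+\cdot},z_n)$. Then $(u_n,z_n)$ is a Feller chain on $\Hbf\times X$. By
\eqref{eq:mom3}, $\nW u^2$ is integrable for each of its stationary probability measures.

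\begin{lemma}\label{lem:KB}
Let $F:\Hbf\times X\to\R$ be continuous, with $|F(u,z)|\le\eps\nW u^2+C_\eps$ for every
$\eps>0$. Suppose that $\int F\,\dee\mu<0$ for every ergodic stationary measure $\mu$. Then for
every $c>0$,
\[
\lim_{n\to\infty}\ \sup_{u,z}\Big(\sum_{j=0}^{n-1}\E_{u,z}F(u_j,z_j)-c\nW u^2\Big)=-\infty .
\]
\end{lemma}

\begin{proof}
Otherwise the bracket stays above some $-C$ along times $n_k\to\infty$ and initial points
$(u^k,z^k)$. Let $\mu_k$ be the average over $j<n_k$ of the laws of $(u_j,z_j)$, and let
$r_k=\nW{u^k}^2/n_k$. By \eqref{eq:mom3}, $\int\nW u^2\dee\mu_k\le C(1+r_k)$, so
\[
cr_k-C/n_k\le\int F\,\dee\mu_k\le C\eps(1+r_k)+C_\eps .
\]
Taking $\eps$ small shows that $r_k$ is bounded, and hence so is $\int\nW u^2\dee\mu_k$. The
images of the $\mu_k$ under one step of the chain are then tight by Proposition
\ref{prop:WP}(b), and they differ from $\mu_k$ by at most $2/n_k$ in total variation. So a
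subsequence of $(\mu_k)$ converges weakly to a stationary measure $\mu$. The growth bound makes
$F$ uniformly integrable, whence $\int F\,\dee\mu\ge0$. The same then holds for some ergodic
component of $\mu$, a contradiction.
\end{proof}

\section{Expansion of wave vectors}\label{sec:chaos}

In this section $\kappa=0$ and $x_t=\phi^t(x)$.

\subsection{Shearing the Jacobian with the endpoints fixed}

Girsanov's theorem has long been used to bring two solutions of \eqref{eq:NS} together; see for
example \cite{EMS}. Here we use it to separate two solutions and rejoin them, in such a way that
they carry the particle $x$ along the same path.

\begin{lemma}\label{lem:rigid}
Let $\SL_d(\R)$ act continuously on a metric space $Y$. Fix $(u,x)\in\Hbf\times\T^d$ and
$q_0\in Y$. Suppose there is a function $q:\Hbf\times\T^d\to Y$ such that
\begin{equation}\label{eq:inv}
J_1\cdot q_0=q(u_1,x_1)\quad\text{almost surely.}
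\end{equation}
Then $q_0$ is fixed by all of $\SL_d(\R)$.
\end{lemma}

\begin{proof}
Fix $i\ne j$ and $a\in\R$, and let $\Sigma=a\,e_ie_j^\top$. The matrices $(\Id+\Sigma)^{-\top}$
generate $\SL_d(\R)$, so it suffices to show that each of them fixes $q_0$.

\emph{Step 1: a perturbation which vanishes at the particle.} For $y\in\T^d$ and $f\in\Hbf$ let
\[
(\mathcal R_yf)(z)=f(z)-\sum_{l=1}^df^l(y)\cos(z^{l+1}-y^{l+1})\,e_l ,
\]
where superscripts denote coordinates, taken modulo $d$. The operators $\mathcal R_y$ are
bounded on each $\Hbf^r$, $r\ge\sigma$, uniformly in $y$, and
\begin{equation}\label{eq:jet}
(\mathcal R_yf)(y)=0,\qquad\nabla(\mathcal R_yf)(y)=\nabla f(y).
\end{equation}
For an integer $n\ge1$ let $\zeta(t)=\sin^2(\pi nt)$ on $[0,1/n]$ and $\zeta(t)=0$ afterwards.
Consider
\begin{equation}\label{eq:w}
\partial_tw+Aw=-B(u,v)-B(v,u)-\zeta B(v,v),\qquad v_t=\mathcal R_{x_t}w_t,
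\end{equation}
with $w_0(z)=a\sin(z^j-x^j)\,e_i$, so that $\nabla w_0(x)=\Sigma$.

Let $\tau>0$ be the stopping time at which $t+\int_0^t\norm{u_r}_{H^{\sigma+1}}^2\dee r$ reaches
$\eps^2\le1$, and let $\mathcal X=C([0,\tau];\Hbf^{\sigma+1})$. As $H^\sigma$ is an algebra, the
right side of \eqref{eq:w} has norm at most
$C\eps(\norm w_{\mathcal X}+\norm w_{\mathcal X}^2)$ in $L^2(0,\tau;H^\sigma)$, and it obeys the
corresponding Lipschitz bound. The operator $A$ has order $2(d-1)$, so the energy estimate for
$\partial_tw+Aw=f$ on $[0,\tau]$ gives
\begin{equation}\label{eq:maxreg}
\norm w_{\mathcal X}+\norm w_{L^2H^{\sigma+2(d-1)}}+\norm{\partial_tw}_{L^2H^\sigma}
\le C\big(\norm{w_0}_{H^{\sigma+d-1}}+\norm f_{L^2H^\sigma}\big).
\end{equation}
For $\eps$ small, depending on $a$ but not on $n$ or $\omega$, Picard iteration thus produces an
adapted solution of \eqref{eq:w} on $[0,\tau]$. For this solution the left side of
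\eqref{eq:maxreg} is bounded by a deterministic constant independent of $n$. In particular,
\begin{equation}\label{eq:wcont}
\norm{w_t-w_0}_{H^\sigma}\le C\sqrt t\qquad(t\le\tau).
\end{equation}

\emph{Step 2: the shift of the noise.} By \eqref{eq:w}, on $[0,\tau]$ the field $u'=u+\zeta v$
solves \eqref{eq:NS} with $u'_0=u_0$ and the additional force
\[
h=\dot\zeta\,v+\zeta\,(\partial_t+A)(v-w).
\]
Set $h=0$ after time $\tau$. We claim that $\norm h_{L^2H^\alpha}\le C_n$, with $C_n$
deterministic. For the first term this follows from \eqref{eq:maxreg}, because
$\sigma+2(d-1)>\alpha$. In the second, $v-w$ contains only the modes $|k|=1$. Its coefficients
are smooth functions of $x_t$ and $w_t(x_t)$, whose time derivatives $u_t(x_t)$ and
$(\partial_tw_t+u_t\cdot\nabla w_t)(x_t)$ are bounded in $L^2(0,\tau)$. This proves the claim.

By Assumption \ref{a:Q}, the adapted process $Q^{-1}h$ is bounded in $L^2(\R_+;\Hbf^0)$. By
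Girsanov's theorem, the law of $\omega_n'=\omega+\int_0^\cdot Q^{-1}h_t\,\dee t$ is absolutely
continuous with respect to $\P$. Hence, for almost every $\omega$, the identity \eqref{eq:inv}
holds for $\omega$ and for all the paths $\omega_n'$, $n\ge1$. Fix one such $\omega$.

\emph{Step 3: the effect on the Jacobian.} Let $1/n<\tau$. By uniqueness, the velocity driven by
$\omega_n'$ is $u+\zeta v$ up to time $1/n$, and is $u$ afterwards. Its flow $\phi'$ satisfies
$\phi'^t(x)=x_t$, since $v_t(x_t)=0$. Thus $\omega$ and $\omega_n'$ lead to the same point
$(u_1,x_1)$. By \eqref{eq:inv}, $q_0$ is fixed by
\[
J_1(\omega)^{-1}J_1(\omega_n')=M_1^{-\top},\qquad\text{where }M_t=(D_x\phi^t)^{-1}D_x\phi'^t .
\]
The matrix $M_t$ is constant after time $1/n$. Before that time, by \eqref{eq:jet},
\[
\dot M_t=\zeta(t)\,\big[(D_x\phi^t)^{-1}\nabla w_t(x_t)\,D_x\phi^t\big]M_t,\qquad M_0=\Id .
\]
By \eqref{eq:wcont}, the bracket is $\Sigma+o(1)$ as $n\to\infty$, uniformly on $[0,1/n]$. Since
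$\int\zeta=1/(2n)$, we get $M_1=\Id+\Sigma/(2n)+o(1/n)$, and so
$M_1^{2n}\to e^\Sigma=\Id+\Sigma$. The stabilizer of $q_0$ is a closed subgroup, so it contains
$(\Id+\Sigma)^{-\top}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:expand}}

We use the invariance principle in its measurable form.

\begin{theorem}[Ledrappier \cite{Led}; see also {\cite[Chapter 7]{Viana}}]\label{thm:Led}
Let $\Theta$ be a measure-preserving map, not necessarily invertible, of a standard probability
space $(\mathcal Z,\mathfrak m)$. Let $J:\mathcal Z\to\SL_d(\R)$ be measurable with
$\log|J|\in L^1(\mathfrak m)$, and suppose that
$\frac1n\log|J(\Theta^{n-1}z)\cdots J(z)|\to0$ almost everywhere. If a probability measure
$\mathfrak m(\dee z)\mu_z(\dee\xi)$ on $\mathcal Z\times P^{d-1}$ is invariant under
$(z,\xi)\mapsto(\Theta z,J(z)\xi)$, then $J(z)_*\mu_z=\mu_{\Theta z}$ almost everywhere.
\end{theorem}

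\begin{proof}[\textbf{Proof of Proposition \ref{prop:expand}}]
We apply Lemma \ref{lem:KB} with $X=\T^d\times P^{d-1}$, $z_n=(x_n,[J_n\xi])$ and
\[
F(u,x,[\xi])=-\E_u\log\big(|J_1\xi|/|\xi|\big).
\]
The logarithm is at most $\Lambda_1$ in absolute value. So $F$ is continuous and has the
required growth, by Proposition \ref{prop:WP}(a) and Lemma \ref{lem:mom}. For $|\xi|=1$ the sum
in Lemma \ref{lem:KB} equals $-\E_u\log|J_n\xi|$. It remains to show that
$\lambda:=-\int F\,\dee\mu>0$ for every ergodic stationary measure $\mu$.

Write $y=(u,x)$, $y_1=(u_1,x_1)$ and $\mu=m(\dee y)\mu_y(\dee\xi)$. The map
$\Theta(\omega,y)=(\vartheta\omega,y_1)$ preserves $\P\times m$, and $\P\times\mu$ is invariant
and ergodic for its extension by $J_1$. Let $\mathcal E_y\ne\{0\}$ be the linear span of
$\supp\mu_y$. It is measurable in $y$, being the range of
$\int\xi\xi^\top|\xi|^{-2}\mu_y(\dee\xi)$. Stationarity gives
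$J_1\mathcal E_y\subset\mathcal E_{y_1}$ almost surely. Since $\dim\mathcal E_y$ and
$\dim\mathcal E_{y_1}$ have the same law, equality holds. Lemma \ref{lem:rigid}, with $Y$ the
space of linear subspaces of $\R^d$, now shows that $\mathcal E_y=\R^d$ for $m$-almost every $y$.

By Birkhoff's theorem, for almost every $(\omega,y)$ we have $\frac1n\log|J_n\xi|\to\lambda$ for
$\mu_y$-almost every $\xi$. These $\xi$ span $\R^d$, so $\frac1n\log|J_n|\to\lambda$. As
$\det J_n=1$, this gives $\lambda\ge0$.

Suppose that $\lambda=0$. Theorem \ref{thm:Led} then gives $(J_1)_*\mu_y=\mu_{y_1}$ almost
surely. By Lemma \ref{lem:rigid}, with $Y$ the space of probability measures on $P^{d-1}$,
almost every $\mu_y$ is invariant under $\SL_d(\R)$. This is impossible, because rotations
preserve only the uniform measure, and non-orthogonal diagonal matrices do not preserve it.
\end{proof}

\section{Contraction at high frequencies}\label{sec:high}

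\subsection{Freezing the Jacobian}

The next lemma takes the place of the symbol calculus in \cite{BFPS,DD}. We localize in $H^1$,
where only the chain rule is needed, and interpolate afterwards. As in the IMS localization
formula for Schr\"odinger operators, we use a finite family of smooth real functions $\chi_i$ on
$\T^d$ with $\sum_i\chi_i^2=1$.

\begin{lemma}\label{lem:freeze}
Let $0<\delta<1$ and let $\phi$ be a volume-preserving $C^1$ diffeomorphism with
$|(D\phi)^{\pm1}|\le K$. Suppose there are points $y_i$ such that
$|D_y\phi\,(D_{y_i}\phi)^{-1}|\le2$ for $y\in\supp\chi_i$, and put
$J^i=(D_{y_i}\phi)^{-\top}$. Then for all $g\in L^2$,
\begin{gather}
\norm{g\circ\phi^{-1}}_{-\delta}^2\le16^\delta\sum_i\sum_{k\ne0}|J^ik|^{-2\delta}
|\widehat{\chi_ig}(k)|^2+C\norm g_{-1}^2,\label{eq:freeze}\\
\Big(\sum_i\norm{\chi_ig}_{-\delta}^2\Big)^{1/2}\le\norm g_{-\delta}+C\norm g_{-1},
\label{eq:comm}
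\end{gather}
where $C$ depends only on $K$ and $(\chi_i)$.
\end{lemma}

\begin{proof}
For $f\in H^1$ let $f_i=\chi_i\,(f\circ\phi)$, so that
$\sum_i\norm{f_i}_{L^2}^2=\norm f_{L^2}^2$. We have
\[
J^i\nabla f_i=\chi_i\,J^i(D\phi)^\top(\nabla f)\circ\phi+(f\circ\phi)\,J^i\nabla\chi_i ,
\]
and $|J^i(D\phi)^\top|\le2$ on $\supp\chi_i$. Hence
$\sum_i\norm{J^i\nabla f_i}_{L^2}^2\le8\norm{\nabla f}_{L^2}^2+C\norm f_{L^2}^2$. Put
$w_{i,k}=|J^ik|$ for $k\ne0$ and $w_{i,0}=1$. For some $M\ge1$ depending only on $K$ and
$(\chi_i)$, we have just proved the cases $a=0$ and $a=1$ of
\[
\sum_{i,k}w_{i,k}^{2a}|\hat f_i(k)|^2\le8^a\sum_k(M+|k|^2)^a|\hat f(k)|^2 .
\]
The case $a=\delta$ follows by interpolation. Let $G=g\circ\phi^{-1}$. Since
$\brak{G,f}_{L^2}=\sum_i\brak{\chi_ig,f_i}_{L^2}$, duality gives
\[
\sum_k(M+|k|^2)^{-\delta}|\hat G(k)|^2
\le8^\delta\sum_{i,k}w_{i,k}^{-2\delta}|\widehat{\chi_ig}(k)|^2 .
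\]
Treating $|k|^2\ge M$ and $|k|^2<M$ separately, we see that
$\brak k^{-2\delta}\le2^\delta(M+|k|^2)^{-\delta}+M\brak k^{-2}$. Moreover
$\norm G_{-1}\le K\norm g_{-1}$ by \eqref{eq:lip}, and
$|\widehat{\chi_ig}(0)|\le C\norm g_{-1}$. This proves \eqref{eq:freeze}.

For \eqref{eq:comm}, note that $|\brak k^{-\delta}-\brak l^{-\delta}|\le2|k-l|/\brak l$. This
follows from the mean value theorem if $|k-l|\le\brak l/2$, and is trivial otherwise. Young's
convolution inequality then gives
$\norm{\brak\nabla^{-\delta}(\chi_ig)-\chi_i\brak\nabla^{-\delta}g}_{L^2}\le C\norm g_{-1}$.
Finally, $\sum_i\norm{\chi_i\brak\nabla^{-\delta}g}_{L^2}^2=\norm g_{-\delta}^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:high}}

We choose the parameters in the order $T,R,\delta,L,N$. Step 3 is the usual passage from a
logarithmic drift to a small negative moment, as in \cite{CR,DD}.

\begin{proof}
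\emph{Step 1: the time $T$.} For $x\in\T^d$ and $|\xi|=1$ let
\[
Y=-2\log|J_T\xi|+\nW{u_T}^2-\nW u^2,\qquad\overline Y=2\Lambda_T+\nW{u_T}^2-\nW u^2 .
\]
By \eqref{eq:mom3} and Proposition \ref{prop:expand} with $c=(1-\theta)/2$, we can fix $T$ so
that $\E_uY\le-4$ for all $u,x,\xi$.

\emph{Step 2: large velocities.} By \eqref{eq:mom1},
$\E_ue^{\eta_*\overline Y}\le C\exp(-(1-\theta)\eta_*\nW u^2)$. Fix $R$ so that this is at most
$e^{-\eta_*}$ when $\nW u\ge R$. For such $u$ and any $\delta\le\min\{1,\eta_*\}$,
\eqref{eq:lip} and Jensen's inequality give
\[
\E_u\big[V(u_T)\norm{S_Tg}_{-\delta}^2\big]
\le V(u)\norm g_{-\delta}^2\,\E_ue^{\delta\overline Y}\le e^{-\delta}V(u)\norm g_{-\delta}^2 .
\]
From now on, $\nW u\le R$.

\emph{Step 3: the exponent $\delta$.} By \eqref{eq:mom1},
$\E_u[Y^2e^{\eta_*|Y|/2}]\le C_1$, uniformly in $u,x,\xi$. Let
$\delta=\min\{\frac12,\frac{\eta_*}2,\frac1{C_1}\}$. From $e^y\le1+y+y^2e^{|y|}$ we get
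$\E_ue^{\delta Y}\le1-4\delta+C_1\delta^2\le e^{-3\delta}$. By homogeneity, this says that
\begin{equation}\label{eq:negmom}
\E_u\big[V(u_T)\,|(D_x\phi^T)^{-\top}k|^{-2\delta}\big]\le e^{-3\delta}V(u)\,|k|^{-2\delta}
\qquad(x\in\T^d,\ k\ne0).
\end{equation}

\emph{Step 4: the cutoff $N$.} Given $L\ge1$, choose a deterministic partition $(\chi_i)$ whose
supports have diameter at most $e^{-16L}$, and points $y_i\in\supp\chi_i$. On the event
$\{\Lambda_T\le L\}$, Lemma \ref{lem:dist} with $\kappa=0$ shows that Lemma \ref{lem:freeze}
applies to $\phi^T$ with $K=e^L$. Combining \eqref{eq:freeze}, \eqref{eq:negmom},
\eqref{eq:comm} and \eqref{eq:mom2}, we obtain
\[
\E_u\big[V(u_T)\norm{S_Tg}_{-\delta}^2\mathbf 1_{\Lambda_T\le L}\big]
\le V(u)\Big[(16e^{-3})^\delta\big(\norm g_{-\delta}+C_L\norm g_{-1}\big)^2
+C_L\norm g_{-1}^2\Big].
\]
On the complementary event, \eqref{eq:lip} and \eqref{eq:mom1} give
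\[
\E_u\big[V(u_T)\norm{S_Tg}_{-\delta}^2\mathbf 1_{\Lambda_T>L}\big]
\le e^{-L}\,\E_u\big[V(u_T)e^{2\Lambda_T}\big]\norm g_{-\delta}^2
\le C_2e^{-L}V(u)\norm g_{-\delta}^2 .
\]
Since $16<e^3$, we can fix $L$ with $(16e^{-3})^\delta+C_2e^{-L}<1$. If $\Pi_Ng=0$, then
$\norm g_{-1}\le N^{-1/2}\norm g_{-\delta}$. Taking $N$ large completes the proof.
\end{proof}

\section{Contraction at all frequencies}

For an $\mathscr F_n$-measurable random scalar $G$, write
\[
\tn G_n=\Big(\E_u\big[V(u_n)\norm G_{-\delta}^2\big]\Big)^{1/2}.
\]
Let $a_n$ and $b_n^\kappa$ be the smallest constants such that
\[
\tn{S_ng}_n\le a_nV(u)^{1/2}\norm g_{L^2},\qquad
\tn{S^\kappa_ng}_n\le b^\kappa_nV(u)^{1/2}\norm g_{-\delta}
\]
for all $u\in\Hbf$ and all mean-zero $g\in L^2$, and put $b_n=b_n^0$. By the Markov property,
these bounds and Proposition \ref{prop:high} may be applied from any integer time $j$ to
$\mathscr F_j$-measurable data. Together with Lemma \ref{lem:mom} and \eqref{eq:lip}, this gives
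\begin{equation}\label{eq:ab}
\sup_na_n<\infty,\qquad\sup_\kappa b_1^\kappa<\infty,\qquad
b^\kappa_{m+n}\le b_m^\kappa b_n^\kappa .
\end{equation}

\subsection{Low frequencies without diffusion}\label{sec:low}

\begin{proposition}\label{prop:b}
We have $b_{mT}\to0$ as $m\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: stability.} At each multiple of $T$ we set the low modes aside. That is, let
$h_0=g$ and $h_{j+1}=S_{jT,(j+1)T}(\Id-\Pi_N)h_j$, so that
\[
S_{mT}\,g=h_m+\sum_{j=0}^{m-1}S_{jT,mT}\,\Pi_Nh_j .
\]
Proposition \ref{prop:high} gives $\tn{h_j}_{jT}\le\rho^j\tn g_0$. Also
$\norm{\Pi_Nh_j}_{L^2}\le N^\delta\norm{h_j}_{-\delta}$. Hence
\begin{equation}\label{eq:renewal}
b_{mT}\le\rho^m+N^\delta\sum_{j=0}^{m-1}\rho^ja_{(m-j)T}.
\end{equation}
By \eqref{eq:ab} it follows that $b:=\sup_nb_n<\infty$. In view of \eqref{eq:renewal}, it
remains to prove that $a_n\to0$.

\emph{Step 2: the zero scalar is accessible.} Let $X$ be the set of mean-zero $g$ with
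$\norm g_{L^2}\le1$, equipped with the $H^{-\delta}$ metric. This space is compact, and its
topology is that of weak convergence in $L^2$. The formula
$\brak{S_1g,f}_{L^2}=\brak{g,f\circ\phi^1}_{L^2}$ shows that $S_1g\in X$ depends continuously on
$g\in X$ and on the velocity path. So $(u_n,S_ng)$ is a chain of the kind considered in Lemma
\ref{lem:KB}. Let $\mu$ be an ergodic stationary measure for it. We claim that
$(0,0)\in\supp\mu$.

A path $\Gamma$ which is smooth on $[0,1]\times\T^d$, takes values in $\Hbf$ and vanishes at
$t=0$ lies in the Cameron--Martin space of the stochastic convolution, and hence in the support
of its law. By Proposition \ref{prop:WP}(a) and stationarity, $\supp\mu$ is mapped into itself
by the time-one dynamics driven by any such path.

First take $\Gamma=0$ repeatedly. Then $u_n\to0$, so by compactness the closed set
$X_0=\{g\in X:(0,g)\in\supp\mu\}$ is not empty. Next take $\Gamma_t=\zeta(t)\sin(x^j)e_i$, with
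$i\ne j$ and $\zeta\in C_c^\infty(0,1)$. Since $B(\Gamma_t,\Gamma_t)=0$, the solution starting
from $0$ is $u_t=\Gamma_t$. Thus $X_0$ is invariant under
\[
g\mapsto g(x-a\sin(x^j)e_i)\qquad\text{for every }a\in\R .
\]
As $a\to\infty$, this function converges weakly to the average of $g$ over the variable $x^i$.
Indeed, it suffices to check this on a Fourier mode $k$. The mode is unchanged if $k^i=0$, and
tends weakly to zero otherwise, by the Riemann--Lebesgue lemma in the variable $\sin x^j$. So
$X_0$ is invariant under averaging over any one coordinate. Averaging over each coordinate in
turn gives $0\in X_0$, as claimed.

\emph{Step 3: attraction.} By the ergodic theorem and Step 1, for $\mu$-almost every $(u,g)$,
\[
\int\norm{g'}_{-\delta}^2\,\mu(\dee u',\dee g')
=\lim_{n\to\infty}\frac1n\sum_{j<n}\E_u\norm{S_jg}_{-\delta}^2\le b^2V(u)\norm g_{-\delta}^2 .
\]
The right side is continuous and vanishes at $(0,0)\in\supp\mu$, so the left side is zero. Lemma
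\ref{lem:KB} therefore applies to $F(u,g)=\norm g_{-\delta}^2-\eps$ for any $\eps>0$. It shows
that for all $n\ge n(\eps)$, $u\in\Hbf$ and $g\in X$,
\[
\frac1n\sum_{j=1}^n\E_u\norm{S_jg}_{-\delta}^2\le2\eps+\frac{\nW u^2}n .
\]
For $1\le j\le n$ we have $\tn{S_ng}_n\le b\tn{S_jg}_j$ and $\norm{S_jg}_{-\delta}\le1$. Also
$\E_uV(u_j)^2\le CV(u)^{2\theta}$ by \eqref{eq:mom2}, since $2\delta\le\eta_*$. By
Cauchy--Schwarz,
\[
\tn{S_ng}_n^2\le\frac{b^2}n\sum_{j=1}^n\E_u\big[V(u_j)\norm{S_jg}_{-\delta}\big]
\le CV(u)^\theta\Big(2\eps+\frac{\nW u^2}n\Big)^{1/2}
\le CV(u)\Big(\eps+\frac1n\Big)^{1/2},
\]
with $C$ independent of $\eps$ and $n$. Hence $a_n\to0$.
\end{proof}

\subsection{Adding diffusion: proof of Theorem \ref{thm:neg}}\label{sec:diff}

We now use the stability principle of \cite{ACF}, which here reduces to \eqref{eq:lip}. Write
$\phi^n_\kappa=\psi\circ\phi^n$, so that $S_n^\kappa g=\widetilde\E\,(S_ng)\circ\psi^{-1}$. The
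derivative of $\psi$ at $\phi^n(x)$ is $D_x\phi_\kappa^n(D_x\phi^n)^{-1}$. By \eqref{eq:lip} and
Lemma \ref{lem:dist} with $y=x$,
\[
\norm{S_n^\kappa g}_{-\delta}\le\big(1+C_n\kappa^{1/8}e^{4\Lambda_n}\big)\norm{S_ng}_{-\delta}
\le\norm{S_ng}_{-\delta}+C_n\kappa^{1/8}e^{5\Lambda_n}\norm g_{-\delta}.
\]
With \eqref{eq:mom1}, this gives
\[
b_n^\kappa\le b_n+C_n\kappa^{1/8}.
\]
By Proposition \ref{prop:b} there is $n_0$ with $b_{n_0}\le\frac14$. Choose $\kappa_0\in(0,1]$
so that $b_{n_0}^\kappa\le\frac12$ for all $\kappa\le\kappa_0$. Then \eqref{eq:ab} yields
$b_n^\kappa\le C2^{-n/n_0}$ for all $n$ and all $\kappa\in[0,\kappa_0]$. This proves Theorem
\ref{thm:neg}, and with it Theorem \ref{thm:main}. \qed

\section{Enhanced dissipation}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:ED}}]
Solutions of \eqref{eq:AD} satisfy
$2\kappa\int_0^1\norm{\nabla g_t}_{L^2}^2\dee t\le\norm g_{L^2}^2$ and
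$\norm{\nabla g_1}_{L^2}\le e^{\Lambda_1}\norm{\nabla g_t}_{L^2}$ for $0<t\le1$. The adjoint
equation has the same form after time reversal. Hence, on mean-zero functions,
\[
\norm{S^\kappa_{n,n+1}}_{L^2\to H^1},\ \norm{S^\kappa_{n,n+1}}_{H^{-1}\to L^2}
\le\kappa^{-1/2}e^{\Lambda_{n+1}-\Lambda_n}.
\]
Take $\gamma$ and $D_\kappa$ from Theorem \ref{thm:main} with $s=1$ and moment exponent $3p$.
Put
\[
D=D_\kappa(\vartheta\omega,u_1),\qquad G=\sup_{n\ge0}e^{\Lambda_{n+1}-\Lambda_n-\gamma n/2}\ge1 .
\]
For $n\ge1$ and $n+1\le t\le n+2$, the factorization
$S^\kappa_{n+1}=S^\kappa_{n,n+1}S^\kappa_{1,n}S^\kappa_1$ gives
\[
\norm{g_t}_{L^2}\le\norm{g_{n+1}}_{L^2}
\le\kappa^{-1}G^2D\,e^{\gamma n/2-\gamma(n-1)}\norm g_{L^2}
\le e^{2\gamma}G^2D\,\kappa^{-1}e^{-\gamma t/2}\norm g_{L^2}.
\]
The resulting bound on $\norm{g_t}_{L^2}$ is trivial for $t\le2$. So we take $\gamma'=\gamma/2$
and $D'_\kappa=e^{2\gamma}G^2D$. Bounding the supremum by a sum and using Lemma \ref{lem:mom},
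we get $\E_uG^{3p}\le C_{p,\eta}\exp(\eta\nW u^2)$ for every $\eta>0$. Moreover
$\E_uD^{3p}\le C(1+\nW u)$, by \eqref{eq:Dmom}, \eqref{eq:mom3} and the independence of
$\vartheta\omega$ and $u_1$. H\"older's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ACF} A.~Agresti, W.~Cooperman and P.~Flynn, \emph{Stability of negative-regularity
mixing and applications to stochastic fluids}, arXiv:2611.03519 (2026).

\bibitem{BBPS21} J.~Bedrossian, A.~Blumenthal and S.~Punshon-Smith, \emph{Almost-sure enhanced
dissipation and uniform-in-diffusivity exponential mixing for advection-diffusion by stochastic
Navier-Stokes}, Probab. Theory Related Fields \textbf{179} (2021); arXiv:1911.01561.

\bibitem{BBPS22a} J.~Bedrossian, A.~Blumenthal and S.~Punshon-Smith, \emph{Lagrangian chaos and
scalar advection in stochastic fluid mechanics}, J. Eur. Math. Soc. \textbf{24} (2022),
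1893--1990.

\bibitem{BBPS22b} J.~Bedrossian, A.~Blumenthal and S.~Punshon-Smith, \emph{Almost-sure
exponential mixing of passive scalars by the stochastic Navier-Stokes equations}, Ann. Probab.
\textbf{50} (2022), 241--303.

\bibitem{BFPS} J.~Bedrossian, P.~Flynn and S.~Punshon-Smith, \emph{Negative regularity mixing
for random volume preserving diffeomorphisms}, arXiv:2410.19251 (2024).

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction},
Springer, 1976.

\bibitem{CIS} W.~Cooperman, G.~Iyer and S.~Son, \emph{A Harris theorem for enhanced dissipation,
and an example of Pierrehumbert}, Nonlinearity \textbf{38} (2025).

\bibitem{CR} W.~Cooperman and K.~Rowan, \emph{Exponential scalar mixing for the 2D Navier-Stokes
equations with degenerate stochastic forcing}, Invent. Math. \textbf{243} (2026);
arXiv:2408.02459.

\bibitem{DPZ} G.~Da Prato and J.~Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems},
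Cambridge University Press, 1996.

\bibitem{DD} J.~DeWitt and D.~Dolgopyat, \emph{Conservative coexpanding on average
diffeomorphisms}, arXiv:2503.06855 (2025).

\bibitem{DKK} D.~Dolgopyat, V.~Kaloshin and L.~Koralov, \emph{Sample path properties of the
stochastic flows}, Ann. Probab. \textbf{32} (2004), 1--27.

\bibitem{EMS} W.~E, J.~C.~Mattingly and Ya.~Sinai, \emph{Gibbsian dynamics and ergodicity for
the stochastically forced Navier-Stokes equation}, Comm. Math. Phys. \textbf{224} (2001),
83--106.

\bibitem{FK} H.~Furstenberg and Y.~Kifer, \emph{Random matrix products and measures on
projective spaces}, Israel J. Math. \textbf{46} (1983), 12--32.

\bibitem{KS} S.~Kuksin and A.~Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence},
Cambridge University Press, 2012.

\bibitem{Led} F.~Ledrappier, \emph{Positivity of the exponent for stationary sequences of
matrices}, in Lyapunov Exponents (Bremen, 1984), Lecture Notes in Math. \textbf{1186}, Springer,
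1986, 56--73.

\bibitem{Viana} M.~Viana, \emph{Lectures on Lyapunov Exponents}, Cambridge University Press,
2014.

\end{thebibliography}

\end{document}
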